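\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\rat}{\mathbb Q}
\newcommand{\intg}{\mathbb Z}
\newcommand{\com}{\mathbb C}
\newcommand{\nat}{\mathbb N}
\newcommand{\alg}{\overline\rat}
\newcommand{\algt}{\alg^{\times}}
\newcommand{\algi}{\overline\intg}
\newcommand{\Per}{\mathcal P}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\norm}{\mathrm{Norm}}
\newcommand{\rad}{\mathrm{Rad}}

\title[The metric Mahler measure is attained]{A short proof that the metric Mahler measure is attained}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	Samuels proved that the infima defining the metric and ultrametric Mahler measures of an algebraic number $\alpha$
	are attained by roots of elements of the Galois closure $K$ of $\rat(\alpha)$.  We give one short, elementary proof
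	of both statements.  Neither taking the norm to $K$ nor extracting a root increases the Mahler measure.  The
	minimization can therefore be carried out among the weak Perron numbers of $K$, which are well-ordered.
\end{abstract}

\maketitle

\section{Introduction}

We regard $\alg$ as a subfield of $\com$.  The {\it Mahler measure} of a non-zero polynomial
$F(x) = a\prod_{i=1}^m(x-\rho_i)\in\com[x]$ is
\begin{equation*}
	M(F) = |a|\prod_{i=1}^m\max\{1,|\rho_i|\}.
\end{equation*}
For $\gamma\in\algt$ we put $M(\gamma) = M(f_\gamma)$, where $f_\gamma$ is the minimal polynomial of $\gamma$ over $\intg$.
Roots of unity have measure $1$.  The function $M$ is multiplicative on polynomials and is at least $1$ on
$\intg[x]\setminus\{0\}$, so Gauss's Lemma gives
\begin{equation} \label{Divisor}
	M(\gamma)\leq M(F)\quad\text{whenever } F\in\intg[x]\setminus\{0\}\text{ and } F(\gamma) = 0.
\end{equation}
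Substituting $x^d$ for $x$ does not change the measure of a polynomial, because $M(x^d-\rho) = \max\{1,|\rho|\}$.
Taking $F(x) = f_{\beta^d}(x^d)$ in \eqref{Divisor}, we get the familiar inequality
\begin{equation} \label{Root}
	M(\beta)\leq M(\beta^d)\quad\text{for all } \beta\in\algt\text{ and } d\in\nat.
\end{equation}

Lehmer \cite{Lehmer} asked whether the values $M(\gamma)>1$ stay away from $1$.  In connection with this question,
Dubickas and Smyth \cite{DubSmyth} introduced the {\it metric Mahler measure}
\begin{equation*}
	M_1(\alpha) = \inf M(\gamma_1)\cdots M(\gamma_N).
\end{equation*}
The infimum runs over all {\it representations} of $\alpha$, that is, all equations $\alpha = \gamma_1\cdots\gamma_N$ with
$N\in\nat$ and $\gamma_n\in\algt$.  They conjectured that it is a minimum, and Samuels \cite{Samuels} proved this in a more
precise form.  Let $K_\alpha$ be the Galois closure of $\rat(\alpha)/\rat$.  For a number field $K$, let $\rad(K)$ consist of
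those $\beta\in\algt$ having a positive integer power in $K$.

\begin{thm}[Samuels] \label{Metric}
	Every $\alpha\in\algt$ has a representation $\alpha = \alpha_1\cdots\alpha_N$, with all factors in $\rad(K_\alpha)$,
	for which $M(\alpha_1)\cdots M(\alpha_N) = M_1(\alpha)$.
\end{thm}

The same paper treats the {\it ultrametric Mahler measure} of Fili and Samuels \cite{FiliSamuels},
\begin{equation*}
	M_\infty(\alpha) = \inf\max\{M(\gamma_1),\ldots,M(\gamma_N)\},
\end{equation*}
where the infimum again runs over all representations of $\alpha$.

\begin{thm}[Samuels] \label{Ultrametric}
	Every $\alpha\in\algt$ has a representation $\alpha = \alpha_1\cdots\alpha_N$, with all factors in $\rad(K_\alpha)$,
	for which $\max\{M(\alpha_1),\ldots,M(\alpha_N)\} = M_\infty(\alpha)$.
\end{thm}

Our purpose is to give a simpler proof of these theorems.  The argument in \cite{Samuels} has three stages.  It moves a
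representation into $\rad(K_\alpha)$, using the Weil height and a lemma on intersections of fields
\cite[Theorem 2.1, Lemma 2.2]{Samuels}.  It then analyzes the values of $M$ on $\rad(K_\alpha)$, a group with elements of
unbounded degree, so that Northcott's Theorem can be applied \cite[Lemma 3.1]{Samuels}.  Lastly, for $M_1$, it passes to a
restricted class of representations and bounds their length using the theorems of Kronecker and Northcott
\cite[Lemma 3.2]{Samuels}.  The extension to the $t$-metric Mahler measures in \cite{Collection} quotes the first two stages
and repeats the third.  We know of no other proof.

From \cite{Samuels} we keep the idea of replacing each factor $\gamma$ by a root $\beta$ of its norm $b\in K_\alpha$.
Modulo torsion, this map is also the projection studied by Fili and Miner \cite{FiliMiner}.  Our change is to minimize the
measures of the norms $b$ instead of those of the roots $\beta$.  This is legitimate because
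\begin{equation*}
	M(\beta)\leq M(b)\leq M(\gamma).
\end{equation*}
As $b$ lies in a fixed number field, the second stage is not needed.  As the numbers $M(b)$ lie in a well-ordered set that is
closed under multiplication, the third is not needed either, and one argument covers both $M_1$ and $M_\infty$.
Each of the two inequalities comes from exhibiting one integer polynomial, so the Weil height and the lemma on intersections
of fields also drop out.  We use only basic facts about Galois extensions, norms and algebraic integers.

Section \ref{Norms} establishes the two inequalities, and Section \ref{Proofs} deduces Theorems \ref{Metric} and
\ref{Ultrametric}.  In Section \ref{Values} we note that the proof also yields the results of \cite{Samuels} on the numbers
$M_1(\alpha)$ and $M_\infty(\alpha)$ themselves.

\section{Replacing factors by roots of their norms} \label{Norms}

In this section and the next, $K$ is a finite Galois extension of $\rat$.  For $\gamma\in\algt$ we write
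\begin{equation*}
	\nu(\gamma) = \norm_{K(\gamma)/K}(\gamma)\in K^\times
\end{equation*}
for the product of the conjugates of $\gamma$ over $K$.  The next statement refines \cite[Theorem 2.1]{Samuels} by the middle
term in (iii), on which the rest of our argument depends.

\begin{thm} \label{Sandwich}
	For each representation $\alpha = \gamma_1\cdots\gamma_N$ of an element $\alpha\in K^\times$, we can find
	$\zeta,\beta_1,\ldots,\beta_N\in\rad(K)$ such that
	\begin{enumerate}[(i)]
		\item $\alpha = \zeta\beta_1\cdots\beta_N$,
		\item $\zeta$ is a root of unity,
		\item $M(\beta_n)\leq M(\nu(\gamma_n))\leq M(\gamma_n)$ for $1\leq n\leq N$.
	\end{enumerate}
\end{thm}

We need one classical fact about the ring $\algi$ of algebraic integers.  For completeness we recall its textbook proof.

\begin{lem} \label{Integral}
	If $a\prod_{i=1}^m(x-\rho_i)\in\intg[x]$ then $a\prod_{i\in I}\rho_i\in\algi$ for every $I\subseteq\{1,\ldots,m\}$.
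\end{lem}
\begin{proof}
	We show by induction on the degree that if $P\in\algi[x]$ vanishes at $\rho$, then $P/(x-\rho)\in\algi[x]$.  This is clear
	for $P=0$.  Otherwise let $cx^k$ be the leading term of $P$, so that $k\geq 1$.  Then $c\rho\in\algi$, as it is a root of the
	monic polynomial $c^{k-1}P(x/c)\in\algi[x]$.  Hence $Q = P - cx^{k-1}(x-\rho)$ lies in $\algi[x]$, vanishes at $\rho$ and has
	smaller degree.  By induction, $P/(x-\rho) = cx^{k-1} + Q/(x-\rho)\in\algi[x]$.

	Removing the factors $x-\rho_i$ with $i\notin I$ one at a time, we find that $a\prod_{i\in I}(x-\rho_i)\in\algi[x]$.
	Its constant term is $\pm a\prod_{i\in I}\rho_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sandwich}]
	Put $d_n = [K(\gamma_n):K]$ and let $\beta_n$ be any $d_n$th root of $\nu(\gamma_n)$.  Then $\beta_n\in\rad(K)$, and the first
	inequality in (iii) is \eqref{Root}.  With $E = K(\gamma_1,\ldots,\gamma_N)$ and $D = [E:K]$, we have
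	\begin{equation*}
		\alpha^D = \prod_{n=1}^N\norm_{E/K}(\gamma_n) = \prod_{n=1}^N\nu(\gamma_n)^{D/d_n} = (\beta_1\cdots\beta_N)^D.
	\end{equation*}
	So $\zeta = \alpha/(\beta_1\cdots\beta_N)$ is a root of unity, and in particular it lies in $\rad(K)$.

	It remains to prove that $M(\nu(\gamma))\leq M(\gamma)$ for every $\gamma\in\algt$.  Factor $f_\gamma = ag_1\cdots g_s$, where
	the $g_j\in K[x]$ are monic and irreducible and $g_1(\gamma) = 0$.  Let $b_j = (-1)^{\deg g_j}g_j(0)\in K$ be the product of the
	roots of $g_j$, so that $b_1 = \nu(\gamma)$, and set
	\begin{equation*}
		F(x) = a(x-b_1)\cdots(x-b_s).
	\end{equation*}
	The group $\gal(K/\rat)$ fixes $f_\gamma$, so it permutes the $g_j$ and therefore fixes $F$.  Thus $F\in\rat[x]$.  Up to sign,
	each coefficient of $F$ is a sum of numbers $a\prod_{j\in J}b_j$ with $J\subseteq\{1,\ldots,s\}$.  These are algebraic integers
	by Lemma \ref{Integral} applied to $f_\gamma$.  Hence $F\in\intg[x]$, and \eqref{Divisor} gives
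	\begin{equation*}
		M(b_1)\leq M(F) = |a|\prod_{j=1}^s\max\{1,|b_j|\}\leq |a|\prod_{j=1}^sM(g_j) = M(\gamma).\qedhere
	\end{equation*}
\end{proof}

The choice of $\beta_n$ and the computation of $\alpha^D$ are due to Samuels.  The inequality $M(\nu(\gamma))\leq M(\gamma)$ is
not stated in \cite{Samuels}, although it can be extracted from the height estimates there.  The passage from $f_\gamma$ to $F$
is in the spirit of Dixon and Dubickas \cite{DixonDubickas}, who realize each Mahler measure $w$ by an integer polynomial that
splits in $K_w$.

\section{Proofs of Theorems \ref{Metric} and \ref{Ultrametric}} \label{Proofs}

Let $\Per(K)$ be the set of {\it weak Perron numbers} in $K$.  These are the positive real algebraic integers $w\in K$ such that
$|\sigma(w)|\leq w$ for all $\sigma\in\gal(K/\rat)$.  Directly from the definition, $\Per(K)$ contains the product and the
maximum of any two of its elements.

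The following lemma is well known.  Its first part goes back to Adler and Marcus \cite{AdlerMarcus} (see \cite[\S 10]{Smyth}),
and its second part is the usual count of integer polynomials with bounded roots.  For Perron numbers as a multiplicative
semigroup, see Lind \cite{Lind}.

\begin{lem} \label{Perron}
	We have $M(b)\in\Per(K)$ for all $b\in K^\times$.  Moreover, every non-empty subset of $\Per(K)$ has a least element.
\end{lem}
\begin{proof}
	Write $f_b = a\prod_i(x-\rho_i)$.  All the $\rho_i$ lie in $K$ because $K/\rat$ is Galois.  Complex conjugation permutes those
	outside the unit circle, so their product is real and
	\begin{equation*}
		M(b) = \pm a\prod_{|\rho_i|>1}\rho_i.
	\end{equation*}
	By Lemma \ref{Integral}, this is an algebraic integer of $K$.  Each $\sigma\in\gal(K/\rat)$ permutes the $\rho_i$, so it sends
	$M(b)$ to a number $\pm a\prod_{i\in I}\rho_i$, whose modulus is at most $|a|\prod_i\max\{1,|\rho_i|\} = M(b)$.

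	If $w\in\Per(K)$ and $w\leq B$, then $\prod_\sigma(x-\sigma(w))$ is a monic integer polynomial of degree $k = [K:\rat]$ with
	coefficients of modulus at most $(1+B)^k$.  So $\Per(K)$ has only finitely many elements below any bound, and the second
	statement follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Metric} and \ref{Ultrametric}]
	Take $K = K_\alpha$.  Let $\Phi$ denote either the product or the maximum of a finite list of numbers, and let $M_\Phi$ be
	$M_1$ or $M_\infty$ accordingly.  To each representation $\alpha = \gamma_1\cdots\gamma_N$, of any length, attach the number
	\begin{equation} \label{Cost}
		\Phi\big(M(\nu(\gamma_1)),\ldots,M(\nu(\gamma_N))\big).
	\end{equation}
	By Lemma \ref{Perron}, these numbers lie in $\Per(K)$ and there is a least one, say $\mu$.  The second inequality in Theorem
	\ref{Sandwich}(iii) shows that every representation satisfies $\mu\leq\Phi(M(\gamma_1),\ldots,M(\gamma_N))$.  Thus
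	$\mu\leq M_\Phi(\alpha)$.

	Now apply Theorem \ref{Sandwich} to a representation for which \eqref{Cost} equals $\mu$.  We obtain
	$\alpha = \zeta\beta_1\cdots\beta_N$ with all factors in $\rad(K_\alpha)$ and $M(\zeta) = 1$.  By the definition of $M_\Phi$ and
	the first inequality in (iii),
	\begin{equation} \label{Chain}
		M_\Phi(\alpha)\leq\Phi\big(M(\zeta),M(\beta_1),\ldots,M(\beta_N)\big)\leq\mu\leq M_\Phi(\alpha).
	\end{equation}
	Equality holds throughout, so this representation attains the infimum.
\end{proof}

The extraction of roots cannot be avoided in general.  Jankauskas and Samuels \cite{JankSamuels} showed, for instance, that
$M_\infty(\sqrt{30})$ is not attained by elements of $\rat(\sqrt{30})$.

\section{The values of $M_1$ and $M_\infty$} \label{Values}

Theorems 4.1 and 4.2 of \cite{Samuels} place $M_\infty(\alpha)$ and $M_1(\alpha)$ in $K_\alpha$, and show that the former is the
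measure of an element of $K_\alpha$.  They are derived there by further arguments, one of which relies on a theorem from
\cite{FiliSamuels}.  Here they can be read off from the proof above.

\begin{thm}
	Let $\alpha\in\algt$.  Then $M_\infty(\alpha)$ is the Mahler measure of an element of $K_\alpha^\times$, and $M_1(\alpha)$ is a
	finite product of such measures.  In particular, both numbers lie in $\Per(K_\alpha)\subseteq K_\alpha$.
\end{thm}
\begin{proof}
	By \eqref{Chain} we have $M_\Phi(\alpha) = \mu$.  This is a number of the form \eqref{Cost}, in which every $\nu(\gamma_n)$
	belongs to $K_\alpha^\times$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AdlerMarcus} R.L. Adler and B. Marcus, {\it Topological entropy and equivalence of dynamical systems},
	Mem. Amer. Math. Soc. {\bf 20} (1979), no. 219.

\bibitem{DixonDubickas} J.D. Dixon and A. Dubickas, {\it The values of Mahler measures},
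	Mathematika {\bf 51} (2004), 131--148.

\bibitem{DubSmyth} A. Dubickas and C.J. Smyth, {\it On the metric Mahler measure},
	J. Number Theory {\bf 86} (2001), 368--387.

\bibitem{FiliMiner} P. Fili and Z. Miner, {\it Norms extremal with respect to the Mahler measure}, arXiv:1006.5503.

\bibitem{FiliSamuels} P. Fili and C.L. Samuels, {\it On the non-Archimedean metric Mahler measure},
	J. Number Theory {\bf 129} (2009), 1698--1708.

\bibitem{JankSamuels} J. Jankauskas and C.L. Samuels, {\it The $t$-metric Mahler measures of surds and rational numbers},
	arXiv:1408.4166.

\bibitem{Lehmer} D.H. Lehmer, {\it Factorization of certain cyclotomic functions},
	Ann. of Math. {\bf 34} (1933), 461--479.

\bibitem{Lind} D.A. Lind, {\it The entropies of topological Markov shifts and a related class of algebraic integers},
	Ergodic Theory Dynam. Systems {\bf 4} (1984), 283--300.

\bibitem{Samuels} C.L. Samuels, {\it The infimum in the metric Mahler measure},
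	Canad. Math. Bull. {\bf 54} (2011), 739--747; arXiv:1408.4165.

\bibitem{Collection} C.L. Samuels, {\it A collection of metric Mahler measures}, arXiv:1408.4885.

\bibitem{Smyth} C.J. Smyth, {\it The Mahler measure of algebraic numbers: a survey}, arXiv:math/0701397.

\end{thebibliography}

\end{document}
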